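\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\slc}{\mathrm{SL}_2(\C)}

\title{All roots of unity are detected by\\ fillings of a cover of the Whitehead link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chesebro's theorem that, for each $n$, infinitely many one-cusped hyperbolic 3--manifolds have A--polynomials detecting all $n^{\mathrm{th}}$ roots of unity. The manifolds are explicit Dehn fillings of a single three-fold cover of the Whitehead link exterior, and their A--polynomials are divisible by $L^n-1$.
\end{abstract}

\section{Introduction}

Let $N$ be a compact orientable 3--manifold bounded by a torus. Culler and Shalen \cite{CS} associate essential surfaces in $N$ to the ideal points of curves of $\slc$ characters. When some peripheral trace has a pole at an ideal point, exactly one slope keeps a finite trace there. Cooper, Culler, Gillet, Long and Shalen \cite{CCGLS} proved that this trace is $\xi+\xi^{-1}$ for a root of unity $\xi$ (see also \cite{CL}), and $\xi$ is said to \emph{appear} at the ideal point. They asked whether $\xi$ must be $\pm1$.

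Dunfield \cite{Du} found hyperbolic examples in which $\xi$ has order $4$ or $6$. Other examples, due to Cooper and Long and to Kuppum and Zhang, are described in \cite{Ch}. In that paper Chesebro showed that there is no restriction on $\xi$ at all. We give a simpler proof of his theorem.

\begin{thm}[Chesebro]\label{th:first}
For every positive integer $n$ there are infinitely many one-cusped hyperbolic 3--manifolds of finite volume, for each of which all $n^{\mathrm{th}}$ roots of unity appear. The roots appear on curves containing irreducible characters, and they are roots of an edge polynomial of the A--polynomial.
\end{thm}

Chesebro glues a torus link exterior to the figure-eight knot exterior, and he obtains an ideal point of the union from the A--polynomial of the figure-eight knot. The union is toroidal, so he then uses Myers' theorem \cite{My} to find a null-homotopic hyperbolic knot in it, performs hyperbolic surgery on this knot, and pulls the representations back along a degree-one map \cite{BW}.

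Our plan is to begin with a manifold that is already hyperbolic, a three-fold cover of the Whitehead link exterior. Its group has an evident three-parameter family of representations by diagonal and antidiagonal matrices. We fill three of its four cusps, with slopes that force one eigenvalue on the last cusp to be an $n^{\mathrm{th}}$ root of unity and leave the other free. This takes no gluing, no previously computed A--polynomial, no existence theorem for hyperbolic knots and no degree-one map.

We keep two ideas from \cite{Ch}: extracting $n^{\mathrm{th}}$ roots among diagonal matrices, and finishing with Thurston's Dehn surgery theorem. Cyclic covers of the Whitehead link exterior are familiar from the work of Neumann and Reid on chain links \cite{NR}. Curves of dihedral characters like ours are also familiar; one occurs in \cite[Section 5]{Du}.

\section{Background and notation}

The definitions below are those of \cite{CCGLS} and \cite{Ch}. In this section $N$ is a compact orientable 3--manifold whose boundary is a torus, and $\{\lambda,\mu\}$ is a basis of $\pi_1(\partial N)$.

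\subsection{Notation}

We call a compact 3--manifold \emph{hyperbolic} if its interior has a complete hyperbolic metric of finite volume. For $x\in\C^\times$ put
$$
D(x)=\begin{pmatrix}x&0\\0&x^{-1}\end{pmatrix}
\quad\text{and}\quad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
$$
Then $JD(x)J^{-1}=D(x^{-1})$ and $J^4=I$.

\subsection{Character varieties and ideal points}

Let $X(N)$ be the algebraic set of $\slc$ characters of $\pi_1(N)$, and for $\gamma\in\pi_1(N)$ let $I_\gamma$ be the regular function $\chi\mapsto\chi(\gamma)$. An irreducible curve $C\subset X(N)$ has a smooth projective model $\widetilde C$, and the points of $\widetilde C$ that do not lie over $C$ are its \emph{ideal points}. Every pole of $I_\gamma$ on $\widetilde C$ is an ideal point. If $I_\mu$ has a pole at a point where $I_\lambda$ takes the finite value $\xi+\xi^{-1}$, then $\lambda$ is the detected slope and $\xi$ appears at that point.

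\subsection{The A--polynomial}

The pair $(L,M)\in(\C^\times)^2$ determines a character of $\pi_1(\partial N)$ by $\lambda\mapsto D(L)$ and $\mu\mapsto D(M)$. Consider the components of $X(N)$ that contain an irreducible character and have one-dimensional image in $X(\partial N)$. The \emph{A--polynomial} $A_N(L,M)$ is a defining polynomial for the closure of the preimage in $(\C^\times)^2$ of these images. The terms of $A_N$ along an edge of its Newton polygon give a polynomial in one variable, the \emph{edge polynomial}.

We use the standard fact that the image in $X(\partial N)$ of a component of $X(N)$ has dimension at most one \cite[Lemma 2.1]{DG}.

\section{Construction of the manifolds $Y_n$}

Let $E$ be the exterior of the Whitehead link. Its group has the usual two-bridge presentation
$$
\pi_1(E)=\langle\, a,b \mid aw=wa \,\rangle,
\qquad w=bab^{-1}a^{-1}b^{-1}ab.
$$
Here $a$ and $b$ are meridians, and the corresponding longitudes are $wa^{-1}$ and $u=aba^{-1}b^{-1}a^{-1}bab^{-1}$ (see, for example, \cite[Section 3]{Tr}). So the two peripheral subgroups have bases $\{a,w\}$ and $\{b,u\}$.

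For $i\in\Z$ put $a_i=b^iab^{-i}$ and $w_i=b^iwb^{-i}$. Then
\begin{equation}\label{eq:words}
w_i=a_{i+1}\,a_i^{-1}\,a_{i-1}
\quad\text{and}\quad
u=a_0\,a_1^{-1}a_0^{-1}a_1 .
\end{equation}
In these generators $\pi_1(E)=H\rtimes\langle b\rangle$, where $H=\langle\, a_i\ (i\in\Z)\mid a_iw_i=w_ia_i\,\rangle$ and $b$ acts by shifting the index. Let $Y$ be the three-fold cyclic cover of $E$ with group $H\rtimes\langle t\rangle$, where $t=b^3$. Thus
\begin{equation}\label{eq:pres}
\pi_1(Y)=\big\langle\, t,\ a_i\ (i\in\Z)\ \big|\ a_iw_i=w_ia_i,\ \ ta_it^{-1}=a_{i+3}\,\big\rangle .
\end{equation}
Since $a$ and $w$ lie in $H$, the first boundary torus of $E$ lifts to three tori $T_i$, for $i=-1,0,1$, with bases $\{a_i,w_i\}$. The second is covered by a single torus $T_*$, with basis $\{t,u\}$.

For $n\ge1$, let $Y_n$ be the result of filling $T_1$, $T_{-1}$ and $T_*$ along the respective slopes
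\begin{equation}\label{eq:slopes}
a_1^{\,n}w_1^{-1},\qquad a_{-1}^{\,n}w_{-1},\qquad t^{4n}u .
\end{equation}
The group $\pi_1(Y_n)$ is obtained from \eqref{eq:pres} by killing these three elements. The boundary of $Y_n$ is $T_0$, and we give it the basis
$$
\lambda=a_0w_0,\qquad \mu=a_0 .
$$

\section{$Y_n$ has $n^{\mathrm{th}}$ roots}

\begin{thm}\label{th:main}
Suppose that $\xi^n=1$. For each $z\in\C^\times$ there is a representation $\rho_z\colon\pi_1(Y_n)\to\slc$, irreducible if $z\ne\pm1$, with
$$
\rho_z(\lambda)=D(\xi)\quad\text{and}\quad\rho_z(\mu)=D(\xi z^n).
$$
The characters of the $\rho_z$ lie on an irreducible curve, and $\xi$ appears at an ideal point of this curve.
\end{thm}

\begin{proof}
Choose any $x_{-1},x_0,x_1\in\C^\times$ and extend them to a sequence by the rule $x_{i+3}=x_i^{-1}$. Because diagonal matrices commute and conjugation by $J$ inverts them, the assignment
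$$
a_i\mapsto D(x_i),\qquad t\mapsto J
$$
satisfies the relations in \eqref{eq:pres}. Substituting $x_2=x_{-1}^{-1}$ and $x_{-2}=x_1^{-1}$ in \eqref{eq:words}, we find
$$
w_{1},\,w_{-1}\mapsto D\Big(\frac{x_0}{x_1x_{-1}}\Big),
\qquad \lambda\mapsto D(x_1x_{-1}),
\qquad u\mapsto I .
$$
Now take
$$
x_1=z,\qquad x_{-1}=\xi/z,\qquad x_0=\xi z^n .
$$
Then $w_{\pm1}\mapsto D(z^n)$, and the three elements \eqref{eq:slopes} are sent to
$$
D(z^nz^{-n})=I,\qquad D(\xi^nz^{-n}z^n)=I,\qquad J^{4n}=I .
$$
So we have a representation $\rho_z$ of $\pi_1(Y_n)$, and it takes the stated values on $\lambda$ and $\mu$. If $z\neq\pm1$, the only lines preserved by $\rho_z(a_1)=D(z)$ are the two coordinate axes. These are exchanged by $\rho_z(t)=J$, so $\rho_z$ is irreducible.

Sending $z$ to the character of $\rho_z$ is a non-constant regular map $\C^\times\to X(Y_n)$. The closure of its image is therefore an irreducible curve $C_\xi$. On this curve $I_\lambda$ is the constant $\xi+\xi^{-1}$. The function $I_\mu=\xi z^n+\xi^{-1}z^{-n}$ is not constant, so it has a pole on $\widetilde C_\xi$. That pole is an ideal point at which $\xi$ appears.
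\end{proof}

The same representations give a factor of the A--polynomial.

\begin{cor}\label{cor:A}
In the basis $\{\lambda,\mu\}$, the polynomial $A_{Y_n}(L,M)$ is divisible by $L^n-1$. Its Newton polygon has an edge whose edge polynomial vanishes at every $n^{\mathrm{th}}$ root of unity.
\end{cor}

\begin{proof}
Let $\xi^n=1$ and choose a component of $X(Y_n)$ containing $C_\xi$. It contains irreducible characters, and its image in $X(\partial Y_n)$ is infinite, hence one-dimensional. So it contributes to the A--polynomial, and $A_{Y_n}(\xi,\xi z^n)=0$ for all $z\in\C^\times$. Thus $L-\xi$ divides $A_{Y_n}$ for each $\xi$, which is the first claim.

Let $f(L)$ be the coefficient of the lowest power of $M$ occurring in $A_{Y_n}$. It is a non-zero multiple of $L^n-1$, so it has at least two terms. These terms span an edge of the Newton polygon, and the edge polynomial is $f$ up to a power of $L$.
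\end{proof}

\section{Hyperbolic examples}

It remains to see that enough of the $Y_n$ are hyperbolic and distinct. We need the hyperbolicity of $E$ \cite[Section 3.3]{Th} and the following form of the hyperbolic Dehn surgery theorem \cite[Theorem 5.8.2]{Th}.

\begin{thm}[Thurston]\label{th:surgery}
On each boundary torus of a compact orientable hyperbolic 3--manifold there is a finite set of slopes, such that filling any collection of the tori along slopes outside these sets gives a hyperbolic manifold.
\end{thm}

\begin{proof}[Proof of Theorem \ref{th:first}]
As a finite cover of $E$, the manifold $Y$ is hyperbolic. On each of the three filled tori, the slopes \eqref{eq:slopes} are different for different values of the parameter. By Theorem \ref{th:surgery}, $Y_m$ is a one-cusped hyperbolic manifold for all large $m$.

Fix $n$ and let $m$ run over the large multiples of $n$. Every $n^{\mathrm{th}}$ root of unity is an $m^{\mathrm{th}}$ root of unity, so Theorem \ref{th:main} and Corollary \ref{cor:A} show that $Y_m$ has the required properties.

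Finally, $u$ is a commutator by \eqref{eq:words}, so the relation $t^{4m}u=1$ makes $t$ a torsion class in $H_1(Y_m)$. Its order is at least $4m$, since $t\mapsto1$, $a_i\mapsto0$ defines a homomorphism $\pi_1(Y_m)\to\Z/4m\Z$. The torsion subgroups of the $H_1(Y_m)$ thus have unbounded order, and infinitely many of these manifolds are distinct.
\end{proof}

\section{Final remarks}

The representations $\rho_z$ have virtually abelian image, and $I_t$ vanishes on all of $C_\xi$. So, like the curves in \cite{Ch}, ours contain no discrete faithful character. Chesebro asks whether every root of unity appears on a component that does contain one. The argument given here does not address that question.

\end{document}
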